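\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Low-Lying Zeros of Symmetric Square $L$-functions of Newforms of Large Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetric square $L$-functions, 1-level density, Kloosterman sums, central values}
\subjclass[2020]{Primary 11F66, 11F67; secondary 11L05, 11L20, 11M50}

\begin{abstract}
We study the Katz--Sarnak density conjecture for the symmetric square $L$-functions of newforms of fixed weight and large level. We prove it for test functions with Fourier support in $(-\frac9{16},\frac9{16})$: unconditionally for prime levels with harmonic weights, and under the generalised Riemann hypothesis for all square-free levels without weights. This extends results of Iwaniec--Luo--Sarnak and Fouvry--Kowalski--Michel. As an application, under the same hypothesis, the proportion of non-zero central values is at least $\frac{13}{36}-o(1)$.
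\end{abstract}

\maketitle

\section{Introduction}

The density conjecture of Katz and Sarnak \cite{KS} asserts that the zeros near the central point in a family of $L$-functions are distributed like the eigenvalues near $1$ in a classical compact group. Results towards it restrict the Fourier support of the test function, and the size of that support determines what one learns about central values. Iwaniec, Luo, and Sarnak \cite{ILS} treated holomorphic newforms and their symmetric squares under the generalised Riemann hypothesis (GRH). For the newforms themselves, the support has since been enlarged by averaging over the level \cite{BCL,CLM}, and the unconditional range has been improved \cite{DFS}.

Much less is known for symmetric squares in the level aspect, where the family has about $N$ members of conductor $N^2$. Iwaniec, Luo, and Sarnak reached the support $(-\frac32,\frac32)$ on average over the weight, but only $(-\frac12,\frac12)$ for fixed weight and large square-free level. Ricotta and Royer \cite{RR} studied general symmetric powers of prime level without GRH, with support below $\frac12$ for the square. Fouvry, Kowalski, and Michel \cite{FKM} observed that their bounds for trace functions over primes allow the support $(-\frac12-\delta,\frac12+\delta)$, for some $\delta>0$, when the level is prime.

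Fix an even integer $k\ge2$. For square-free $N$, let $H_k^\star(N)$ be the set of normalised newforms of weight $k$ on $\Gamma_0(N)$. For an even Schwartz function $\phi$ with compactly supported Fourier transform, the 1-level density is
$$
D(\Sym^2f;\phi)=\sum_{\gamma}\phi\Big(\frac{\gamma}{2\pi}\log N^2\Big),
$$
where $\frac12+i\gamma$ runs over the non-trivial zeros of $L(s,\Sym^2f)$ with multiplicity. The predicted limiting density is $W(\mathrm{Sp})(x)=1-\frac{\sin 2\pi x}{2\pi x}$. Our first result is unconditional, and uses the harmonic weights $\omega_f=\Gamma(k-1)(4\pi)^{1-k}\langle f,f\rangle^{-1}$.

\begin{thm}\label{thm1}
If $\widehat\phi$ is supported in $(-\frac9{16},\frac9{16})$, then, as $N\to\infty$ through the primes,
$$
\sum_{f\in H_k^\star(N)}\omega_fD(\Sym^2f;\phi)\longrightarrow\int_{-\infty}^\infty\phi(x)W(\mathrm{Sp})(x)\,dx.
$$
\end{thm}

Our second result removes the weights and covers every square-free level.

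\begin{thm}\label{thm2}
Assume GRH for $\zeta(s)$ and for the symmetric square $L$-functions of newforms of weight $k$ and square-free level. If $\widehat\phi$ is supported in $(-\frac9{16},\frac9{16})$, then, as $N\to\infty$ through the square-free integers,
$$
\frac1{|H_k^\star(N)|}\sum_{f\in H_k^\star(N)}D(\Sym^2f;\phi)\longrightarrow\int_{-\infty}^\infty\phi(x)W(\mathrm{Sp})(x)\,dx.
$$
\end{thm}

To compare with \cite{FKM}, note that the Petersson formula leads to the Kloosterman sums $S(p,p;cN)$, mainly with $p\asymp P$ and $c\asymp P/N$. One must save a factor $P/N$ over the Weil bound. The estimate of \cite{FKM} saves at most $q^{1/24}$ for a prime modulus $q$. Even if it held for every modulus $cN$, applying it term by term would give the support $\frac{12}{23}=0.521\ldots$, whereas $\frac9{16}=0.5625$. The conjecture for unrestricted support remains open.

\begin{remark}
As in \cite{FKM}, we decompose the sum over primes by Heath-Brown's identity. The gain comes from using the sum over $c$, which we do in three ways. Lemma \ref{IIa} keeps $c$ inside the Cauchy--Schwarz inequality, as in Linnik's dispersion method (cf.\ \cite{DPR}). Lemma \ref{IIb} puts $c$ outside; the resulting complete sum modulo $N$ is then independent of $c$, and the large sieve applies. For two long smooth variables, Poisson summation leads to a quadratic congruence, a step familiar from \cite{Iw,IM}. Its discriminant factors, and this reduces the problem to a second moment of Dirichlet $L$-functions.
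\end{remark}

A positive proportion of the values $L(\frac12,\Sym^2f)$ is known to be non-zero on average over the weight \cite{Kh}, and for prime level with real primitive nebentypus \cite{Bl}. In our family, the support $\frac12$ of \cite{ILS} gives the proportion $\frac14$ under GRH. Theorem \ref{thm2} improves this as follows.

\begin{thm}\label{thm3}
Under the hypotheses of Theorem \ref{thm2}, as $N\to\infty$ through the square-free integers,
$$
\limsup\frac1{|H_k^\star(N)|}\sum_{f\in H_k^\star(N)}\operatorname{ord}_{s=\frac12}L(s,\Sym^2f)\le\frac{23}{18}
$$
and
$$
\liminf\frac{\#\{f\in H_k^\star(N):L(\frac12,\Sym^2f)\ne0\}}{|H_k^\star(N)|}\ge\frac{13}{36}.
$$
\end{thm}

\section{Preliminaries on modular forms and $L$-functions}

\subsection{Notation and standard estimates}

Throughout, $N$ is a large square-free integer, and $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $k,\delta,\eps,\phi$. We write $e(x)=e^{2\pi ix}$, and $c\sim C$ for $C\le c<2C$. A smooth function $V$ supported in $[\frac12,2]$ is called \emph{flat} if $V^{(j)}\ll_jN^{(j+1)\eps}$ for all $j\ge0$. For odd square-free $d$, we put $\chi_d=(\frac{\cdot}{d})$. We write $L^*(s,\chi)$ for the $L$-function of the primitive character inducing $\chi$.

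If the points $x\in\mathbb R/\mathbb Z$ are $\eta$-spaced and $J\ge1$, the large sieve \cite[Theorem 7.7]{IK} gives
\begin{equation}\label{LS}
\sum_{|j|\le J}\Big|\sum_xa_xe(jx)\Big|^2\ll(J+\eta^{-1})\sum_x|a_x|^2.
\end{equation}
For $\chi$ of conductor $q$, Burgess's bound \cite[Theorem 12.9]{IK} gives
\begin{equation}\label{burgess}
|L^*(\tfrac12+it,\chi)|^2\ll q^{3/8+\eps}(1+|t|)^2.
\end{equation}
Finally, let $\chi_0$ be any character modulo $Q$, and let $R,T\ge1$. Then
\begin{equation}\label{mean}
\sum_{\chi}\int_{-T}^T|L^*(\tfrac12+it,\chi_0\chi)|^2dt\ll(QRT)^\eps\big(R^2T+(QRT)^{1/2}\big),
\end{equation}
where $\chi$ runs over the primitive characters whose conductor is at most $R$ and coprime to $Q$. Indeed, the approximate functional equation reduces this to Dirichlet polynomials of length $(QRT)^{1/2+\eps}$. One absorbs $\chi_0$ into their coefficients and applies the hybrid large sieve \cite[Theorem 7.17]{IK}.

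\subsection{Petersson trace formula}

The off-diagonal term of the Petersson formula of level $N$ is
$$
E_N(m,n)=2\pi i^{-k}\sum_{r\equiv0\,(N)}\frac{S(m,n;r)}{r}J_{k-1}\Big(\frac{4\pi\sqrt{mn}}r\Big).
$$
We use the standard representation
\begin{equation}\label{bessel}
J_{k-1}(4\pi x)=2\operatorname{Re}\big(e(2x)\,\mathcal U(x)\big),\qquad x^j\mathcal U^{(j)}(x)\ll_jx(1+x)^{-3/2}.
\end{equation}
Together with the Weil bound $|S(m,n;r)|\le\tau(r)(m,n,r)^{1/2}r^{1/2}$, it gives
\begin{equation}\label{Etriv}
E_N(m,n)\ll(m,n)^{1/2}(mn)^{1/4+\eps}N^{-1+\eps}.
\end{equation}

Let $\lambda_f(n)$ be the Hecke eigenvalues of $f$, normalised so that $|\lambda_f(n)|\le\tau(n)$. For $N$ prime and $(n,N)=1$, \cite[Proposition 2.8]{ILS} gives
\begin{equation}\label{harm}
\sum_{f\in H_k^\star(N)}\omega_f\lambda_f(n)=\one_{n=1}+E_N(1,n)+O(\tau(n)/N).
\end{equation}
For unweighted averages, we quote \cite[Proposition 2.11, Lemma 2.12, and Corollary 2.14]{ILS}.

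\begin{prop}\label{newforms}
We have $|H_k^\star(N)|\asymp\varphi(N)$. Assume the hypotheses of Theorem \ref{thm2}. Let $(a_n)$ be supported on finitely many integers coprime to $N$, and suppose that $\sum_na_n\lambda_f(n)\ll N^\eps$ for every newform $f$ of weight $k$ and level dividing $N$. Then, for $1\le Y\le N$,
\begin{align*}
\sum_{f\in H_k^\star(N)}\sum_na_n\lambda_f(n)
&=\frac{k-1}{12}\sum_{\substack{LN'=N\\L\le Y}}\mu(L)N'\sum_{\substack{\ell\le Y\\(\ell,N')=1}}\frac1\ell\Big(a_{\ell^2}+\sum_na_nE_{N'}(\ell^2,n)\Big)\\
&\quad+O(N^{1+\eps}Y^{-1/2}).
\end{align*}
\end{prop}

\subsection{Explicit formula for symmetric square $L$-functions}

Let $f\in H_k^\star(N)$. For $p\nmid N$, write $\lambda_f(p)=\alpha_p+\alpha_p^{-1}$. The local parameters of $L(s,\Sym^2f)$ are $\alpha_p^2,1,\alpha_p^{-2}$ for $p\nmid N$, and the local factor at $p\mid N$ is $(1-p^{-1-s})^{-1}$. The function
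$$
N^s\pi^{-3s/2}\,\Gamma\Big(\frac{s+1}2\Big)\Gamma\Big(\frac{s+k-1}2\Big)\Gamma\Big(\frac{s+k}2\Big)L(s,\Sym^2f)
$$
is entire and invariant under $s\mapsto1-s$ (see \cite[Sec.~3]{ILS}). We apply the explicit formula \cite[Theorem 5.12]{IK}, using
$$
\alpha_p^2+1+\alpha_p^{-2}=\lambda_f(p^2),\qquad\alpha_p^4+1+\alpha_p^{-4}=\lambda_f(p^4)-\lambda_f(p^2)+1.
$$
The final $1$ is evaluated by the prime number theorem. Higher prime powers and primes dividing $N$ are estimated trivially. Without any hypothesis, this yields
\begin{equation}\label{explicit}
D(\Sym^2f;\phi)=\widehat\phi(0)-\frac{\phi(0)}2-\frac1{\log N}\sum_na_n\lambda_f(n)+O\Big(\frac{\log\log N}{\log N}\Big).
\end{equation}
Here $a_n=0$ except that, for $p\nmid N$,
\begin{equation}\label{an}
a_{p^4}=\frac{\log p}p\,\widehat\phi\Big(\frac{\log p}{\log N}\Big),\qquad
a_{p^2}=\frac{\log p}{\sqrt p}\,\widehat\phi\Big(\frac{\log p}{2\log N}\Big)-a_{p^4}.
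\end{equation}
If $\widehat\phi$ is supported in $(-1,1)$, then $\widehat\phi(0)-\frac12\phi(0)=\int\phi(x)W(\mathrm{Sp})(x)\,dx$.

\section{Some technical lemmas}

For $r\ge1$ and $n\in\mathbb Z$, we set
$$
F_r(n)=\frac{\one_{(n,r)=1}}{\sqrt r}\,S(n,n;r)\,e\Big(\frac{2n}r\Big)
=\frac{\one_{(n,r)=1}}{\sqrt r}\sum_{\substack{x\bmod r\\(x,r)=1}}e\Big(\frac{n(x+1)^2\bar x}r\Big).
$$
Then $|F_r(n)|\le\tau(r)$, and
\begin{equation}\label{twist}
F_{rr'}(n)=F_r(\overline{r'}n)F_{r'}(\bar rn)\qquad\text{if }(r,r')=1.
\end{equation}
Define
$$
G_r(u,v;j)=\sum_{n\bmod r}F_r(un)\overline{F_r(vn)}\,e(jn/r).
$$
Writing $n=n_1r'+n_2r$ and using \eqref{twist}, we see that $G_r(u,v;j)$ is multiplicative in $r$, with no change in $u,v,j$.

\begin{lemma}\label{corr}
If $Q$ is odd and square-free, and $(uv,Q)=1$, then
$$
G_Q(u,v;j)\ll Q^{1/2+\eps}(u^2-v^2,Q)^{1/2}.
$$
\end{lemma}

\begin{proof}
It suffices to treat an odd prime $p$. The congruence $u(x+1)^2\equiv zx\pmod p$ has $1+\chi_p(z(z-4u))$ solutions, all non-zero. Hence, for $p\nmid n$,
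$$
F_p(un)=p^{-1/2}\sum_{z\bmod p}\chi_p(z(z-4u))\,e(nz/p).
$$
The right-hand side equals $-p^{-1/2}$ at $n=0$. By orthogonality,
$$
G_p(u,v;j)=\sum_{z\bmod p}\chi_p\big(z(z-4u)(z+j)(z+j-4v)\big)-\frac1p.
$$
The quartic is a square only if $\{0,4u\}=\{-j,4v-j\}$ in $\mathbb F_p$, which forces $u\equiv\pm v$. We use the trivial bound in that case, and Weil's bound otherwise.
\end{proof}

The greatest common divisor is harmless on average. Since $(x^2-y^2,Q)^{1/2}\le(x-y,Q)+(x+y,Q)$, we have
\begin{equation}\label{gcd}
\sum_{\substack{1\le x,y\le R\\x\ne y}}(x^2-y^2,Q)^{1/2}\ll R^2\tau(Q).
\end{equation}

We next compute the Fourier transform of $F_r$. Write $r=r_0r_1$, where $r_1$ is the product of the odd primes dividing $r$ exactly once.

\begin{lemma}\label{FT}
There are coefficients $\beta(w,\psi)\ll r^\eps w^{1/2}$, depending only on $r_0$, with the following property. If $(t,r)=1$ and $\Delta=j(j+4t)$, then
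$$
\sum_{n\bmod r}F_r(tn)e\Big(\frac{jn}r\Big)=\sqrt r\,\sum_{d\mid r_1}\frac d{r_1}\chi_d(\Delta)\sum_{w\mid(\Delta,4r_0)}\sum_\psi\beta(w,\psi)\,\psi\Big(\frac\Delta w\Big),
$$
where $\psi$ runs over the real characters modulo $4r_0/w$.
\end{lemma}

\begin{proof}
Let $\rho_g(\Delta)=\#\{z\bmod 2g:z^2\equiv\Delta\pmod{4g}\}$. For $g\mid r$, the substitution $z=2tx+2t+j$ shows that $t(x+1)^2+jx\equiv0\pmod g$ has $\rho_g(\Delta)$ solutions. All of them are units. Opening $F_r$ and evaluating the Ramanujan sum over $n$, we find that the left-hand side is $\sqrt r\,\Theta_r(\Delta)$, where
$$
\Theta_r(\Delta)=\sum_{g\mid r}\mu(r/g)\frac{g\varphi(r)}{r\varphi(g)}\rho_g(\Delta).
$$
For $\Delta\equiv0,1\pmod4$, this is multiplicative in $r$, and $\Theta_p(\Delta)=\chi_p(\Delta)+1/p$ for odd $p$. Thus $\Theta_{r_1}(\Delta)$ is the stated sum over $d$.

The function $\Theta_{r_0}$ on $\mathbb Z/4r_0\mathbb Z$ is invariant under multiplication by squares of units. It is $O(r^\eps(\Delta,4r_0)^{1/2})$ by the usual bound for the number of square roots. On the set where $(\Delta,4r_0)=w$, it is therefore a function of $\Delta/w\in(\mathbb Z/(4r_0/w)\mathbb Z)^\times$ modulo squares, of size $O(r^\eps w^{1/2})$. Expanding this function in characters finishes the proof.
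\end{proof}

\section{Bilinear forms with Kloosterman sums}

We shall often sort the integers $c\sim C$ according to
\begin{equation}\label{split}
h=(2c,N),\qquad\text{and put}\quad Q=N/h,\quad b=ch.
\end{equation}
There are $O(N^\eps)$ values of $h$, and $h\le4C$. We have $cN=bQ$, where $Q$ is odd, square-free, and coprime to $b$. For fixed $h$, there are at most $4C/h$ values of $b$. Any two of them have least common multiple at most $8C^2$, because $h/(h,2)$ divides every corresponding $c$.

\subsection{Arbitrary coefficients}

In this subsection, $1\le C,M,Y\le N^2$ and
$$
\mathcal B=\sum_{c\sim C}\xi_c\sum_{m\le M}\sum_{n\le Y}\alpha_m\beta_nF_{cN}(mn),\qquad\xi_c,\alpha_m,\beta_n\ll N^\eps.
$$
Let $\mathcal B_h$ be the part of $\mathcal B$ with a given $h$. We may suppose that $\alpha_m=0$ unless $(m,N)=1$. Fix a smooth, compactly supported $\Psi\ge0$ with $\Psi\ge1$ on $[0,1]$.

\begin{lemma}\label{IIa}
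We have
$$
\mathcal B\ll N^\eps\Big(C^{1/2}M^{1/2}Y+C^{3/2}MY^{1/2}N^{1/4}(1+Y/N)^{1/2}\Big).
$$
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality in $n$,
$$
|\mathcal B_h|^2\ll N^\eps Y\sum_{b_1,b_2,m_1,m_2}|\mathcal S|,\qquad
\mathcal S=\sum_{n\in\mathbb Z}\Psi\Big(\frac nY\Big)F_{b_1Q}(m_1n)\overline{F_{b_2Q}(m_2n)}.
$$
Let $q=[b_1,b_2]\le8C^2$. Poisson summation and \eqref{twist} give
$$
\mathcal S=\frac Y{qQ}\sum_j\widehat\Psi\Big(\frac{jY}{qQ}\Big)G_Q(m_1\bar b_1,m_2\bar b_2;j\bar q)\,\mathcal H(j),
$$
where
$$
\mathcal H(j)=\sum_{n\bmod q}F_{b_1}(m_1n)\overline{F_{b_2}(m_2n)}\,e(jn/q).
$$
By Parseval's identity, $\sum_{j\bmod q}|\mathcal H(j)|\ll N^\eps q^{3/2}$. We split the sum over $j$ into blocks of length $q$ and use Lemma \ref{corr}. With $x=2m_1c_2/h$ and $y=2m_2c_1/h$, this gives
$$
\mathcal S\ll N^\eps\Big(1+\frac YQ\Big)(qQ)^{1/2}(x^2-y^2,Q)^{1/2}
\ll N^{1/2+\eps}h^{1/2}C\Big(1+\frac YN\Big)(x^2-y^2,Q)^{1/2}.
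$$
Here $x,y$ are positive integers not exceeding $4CM/h$, and each pair $(x,y)$ occurs $O(N^\eps)$ times. For $x=y$ we use $\mathcal S\ll N^\eps Y$ instead. By \eqref{gcd},
$$
|\mathcal B_h|^2\ll N^\eps Y\big(CMY+C^3M^2N^{1/2}(1+Y/N)\big),
$$
and the lemma follows on summing over $h$.
\end{proof}

\begin{lemma}\label{IIb}
If $Y\le N$, then
$$
\mathcal B\ll N^\eps\Big(CM^{1/2}Y+CMY^{1/2}N^{1/4}(1+CY/N)^{1/4}\Big).
$$
\end{lemma}

\begin{proof}
This time we apply the Cauchy--Schwarz inequality in both $b$ and $n$:
$$
|\mathcal B_h|^2\ll N^\eps CY\sum_{m_1,m_2}|\mathcal S|,\qquad
\mathcal S=\sum_b\sum_{n\in\mathbb Z}\Psi\Big(\frac nY\Big)F_{bQ}(m_1n)\overline{F_{bQ}(m_2n)}.
$$
For $m_1=m_2$, we have $\mathcal S\ll N^\eps CY$. In general, Poisson summation and the multiplicativity of $G$ give
$$
\mathcal S=\frac YQ\sum_jG_Q(m_1,m_2;j)\sum_b\frac1b\widehat\Psi\Big(\frac{jY}{bQ}\Big)G_b(m_1,m_2;j).
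$$
With negligible error, we restrict to $|j|\le J=CN^{1+\eps}/Y$. Next we insert
$$
\frac1b\widehat\Psi\Big(\frac{jY}{bQ}\Big)=\int\Psi(bx)\,e(-jYx/Q)\,dx,
$$
where the integrand vanishes unless $x\ll1/(Ch)$. By Lemma \ref{corr},
$$
\mathcal S\ll\frac{N^{1/2+\eps}(m_1^2-m_2^2,Q)^{1/2}}J\,\sup_x\sum_{|j|\le J}\Big|\sum_b\Psi(bx)G_b(m_1,m_2;j)\Big|.
$$
The inner sum is a linear combination of the exponentials $e(jn/b)$ with $(n,b)=1$, and its coefficients are $O(N^\eps)$. There are $O(C^2)$ such fractions $n/b$, and they are $(8C^2)^{-1}$-spaced. By \eqref{LS}, the sum over $j$ is $O(N^\eps J^{1/2}(J+C^2)^{1/2}C)$. Summing over $m_1\ne m_2$ by \eqref{gcd}, we obtain
$$
|\mathcal B_h|^2\ll N^\eps CY\big(CMY+CM^2N^{1/2}(1+CY/N)^{1/2}\big),
$$
as required.
\end{proof}

\subsection{Two smooth variables}

For $(m,r)=1$, define
$$
\cM_{r,m}(t)=\sum_{\nu\mid r}\mu^2(\nu)\sum_{d\mid r_1}\frac{d}{r_1\nu m}\sum_{\substack{\psi\bmod4r_0\\\psi\text{ real}}}\ \sum_{\theta\bmod4m\nu}|L^*(\tfrac12+it,\psi\chi_d\theta)|^2.
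$$

\begin{lemma}\label{smooth}
Let $V_1,V_2$ be flat, $Y_1,Y_2\ge1$, and $(m,r)=1$. Put $X=mY_1Y_2$ and $Z=1+r/X$, and suppose that $r,X\le N^2$. Then
$$
\sum_{n_1,n_2}F_r(mn_1n_2)V_1\Big(\frac{n_1}{Y_1}\Big)V_2\Big(\frac{n_2}{Y_2}\Big)
\ll N^\eps\bigg(\Big(\frac XZ\Big)^{1/2}\int_{|t|\le ZN^\eps}\cM_{r,m}(t)\,dt+\frac{XZY_2}{r_1^{3/2}}\bigg).
$$
\end{lemma}

\begin{proof}
Only $n_2$ coprime to $r$ contribute. We apply Poisson summation in $n_1$ and Lemma \ref{FT}, and then remove the condition $(n_2,r)=1$ by M\"obius inversion. Put
$$
J=r/Y_1,\qquad H=4mY_2,\qquad\Omega(a,a')=\widehat V_1(a/J)\,V_2((a'-a)/H).
$$
In the variables $a=j$ and $a'=j+4mn_2$, the sum becomes
\begin{equation}\label{dual}
\frac{Y_1}{\sqrt r}\sum_{\nu\mid r}\mu(\nu)\sum_{d\mid r_1}\frac d{r_1}\sum_{w\mid4r_0}\sum_\psi\beta(w,\psi)\chi_d(w)
\sum_{\substack{a\equiv a'\,(4m\nu)\\w\mid aa'}}(\psi\chi_d)\Big(\frac{aa'}w\Big)\Omega(a,a').
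\end{equation}
The innermost sum is trivially $O(N^\eps(1+J)Y_2/\nu)$. Hence the terms with $d\mid\nu$ contribute $O(N^\eps(Y_1+r)Y_2r_1^{-3/2})$, which is acceptable since $Y_1+r\le XZ$.

Now fix $\nu,d,w,\psi$ with $d\nmid\nu$, and write $\chi=\psi\chi_d$ and $q=4m\nu$. Some prime factor of $d$ does not divide $qr_0$. Therefore $\chi\theta$ is non-principal for every $\theta$ modulo $q$, and the terms with $aa'=0$ vanish.

We separate the signs of $a,a'$ and insert smooth dyadic partitions $|a|\asymp A$, $|a'|\asymp A'$. With negligible error, $A\le JN^\eps$, and necessarily $A'\ll A+H$. Let $\Omega_0(x,y)$, with $x=|a|$ and $y=|a'|$, be one resulting weight, and put $T=1+A/H\ll ZN^\eps$. We claim that its Mellin transform satisfies
\begin{equation}\label{mellin}
\widetilde\Omega_0(\tfrac12+it,\tfrac12+it')\ll N^\eps\frac{(AA')^{1/2}}T\ll N^\eps H\Big(\frac J{J+H}\Big)^{1/2},
\end{equation}
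and decays rapidly outside the region $|t+t'|\le N^\eps$, $|t'|\le TN^\eps$. If $A\le100H$, this follows by integrating by parts in $x$ and $y$. If $A>100H$, then $a,a'$ have the same sign, and we substitute $x=A\exp(u)$ and $y=x\exp(v/T)$. As a function of $(u,v)$, the weight has bounded support, and each of its derivatives is $O(N^\eps)$. The claim follows again.

The relevant Dirichlet series is
$$
\mathcal D(s,s')=\sum_{\substack{x,y\ge1,\ w\mid xy\\x\equiv\pm y\,(q)}}\frac{\chi(xy/w)}{x^sy^{s'}}
=\sum_{w_1w_2=w}\frac1{w_1^sw_2^{s'}}\sum_{z\bmod q}\ \sum_{\substack{w_1u\equiv z\,(q)\\(u,w_2)=1}}\frac{\chi(u)}{u^s}\sum_{w_2v\equiv\pm z\,(q)}\frac{\chi(v)}{v^{s'}},
$$
where we sorted the terms by $w_1=(x,w)$. Each inner series is empty or runs over one class modulo $q_i=q/(q,w_i)$. It is thus a combination of $L$-functions of non-principal characters, so $\mathcal D$ is entire.

Let $\chi'$ denote $\chi$ or $\chi\one_{(\cdot,w_2)=1}$. On $\operatorname{Re}s=\frac12$, orthogonality gives, for the continued series,
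\begin{align*}
\sum_{z\bmod q_i}\Big|\sum_{u\equiv z\,(q_i)}\frac{\chi'(u)}{u^s}\Big|^2
&=\sum_{g\mid q_i}\frac{|\chi'(g)|^2}{g\,\varphi(q_i/g)}\sum_{\theta\bmod q_i/g}|L(s,\chi'\theta)|^2\\
&\ll\frac{N^\eps}{q_i}\sum_{\theta\bmod q_i}|L^*(s,\chi\theta)|^2.
\end{align*}
Let $\nu'$ be obtained from $\nu$ by removing the odd primes dividing $w_i$. Since $w_i\mid4r_0$ and $(m,r)=1$, the number $q_i$ divides $4m\nu'$ with quotient at most $8$. So the last expression, multiplied by $d/r_1$, is $O(N^\eps\cM_{r,m}(\operatorname{Im}s))$. The Cauchy--Schwarz inequality in $z$ now yields
$$
\frac d{r_1}\big|\beta(w,\psi)\,\mathcal D(\tfrac12+it,\tfrac12+it')\big|\ll N^\eps\big(\cM_{r,m}(t)+\cM_{r,m}(t')\big).
$$
We apply Mellin inversion in \eqref{dual}, move both contours to the critical line, and use \eqref{mellin}. Since
$$
\frac{Y_1H}{\sqrt r}\Big(\frac J{J+H}\Big)^{1/2}=\frac{4X}{(r+4X)^{1/2}}\asymp\Big(\frac XZ\Big)^{1/2},
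$$
the lemma follows.
\end{proof}

\begin{lemma}\label{moment}
For $1\le C,M,T\le N^2$, we have
\begin{multline*}
\sum_{c\sim C}\sum_{\substack{m\le M\\(m,cN)=1}}\int_{-T}^T\cM_{cN,m}(t)\,dt\\
\ll N^\eps\max_{1\le K\le8M}\min\Big\{CK(CNK)^{3/8}T^3,\ C^{5/2}KT+(CNT/K)^{1/2}\Big\}.
\end{multline*}
\end{lemma}

\begin{proof}
Put $r=cN$. In the definition of $\cM_{r,m}$, write $\theta=\theta_1\theta_2$, where the modulus of $\theta_1$ is the odd part of $\nu$ and that of $\theta_2$ divides $8m$. Restrict the conductor $v$ of $\theta_2$ to $v\sim K$. The sum of $1/m$ over $m\le M$ with $v\mid8m$ is $O(N^\eps/K)$. It therefore suffices to bound
\begin{equation}\label{weighted}
\frac1K\sum_{c\sim C}\sum_\kappa\sigma_c(\kappa)\sum_{\theta_2}\int_{-T}^T|L^*(\tfrac12+it,\kappa\theta_2)|^2dt.
\end{equation}
Here $\theta_2$ is primitive, of conductor $v\sim K$ sharing no odd prime with $r$. The character $\kappa$ is primitive, and $\sigma_c(\kappa)$ is the sum of $d/(r_1\nu)$ over those $(\nu,d,\psi,\theta_1)$ for which $\kappa$ induces $\psi\chi_d\theta_1$. The conductor of $\kappa$ divides $8\prod_{p\mid r}p$, and $\sum_\kappa\sigma_c(\kappa)\ll N^\eps$. The first bound now follows from \eqref{burgess}.

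For the second bound, fix $h$ as in \eqref{split}, so that $Q\mid r_1$. Write $\kappa=\kappa_Q\kappa'$, where the conductor of $\kappa_Q$ divides $Q$, and the conductor $u$ of $\kappa'$ is coprime to $Q$. Since $h\mid2c$, we have $u\ll C$. The weight factors as $\sigma_c(\kappa)=\sigma_Q(\kappa_Q)\sigma_c'(\kappa')$, where $\sigma_Q$ is independent of $c$ and has total mass $O(N^\eps)$. We may thus fix $\kappa_Q$.

Given $\kappa'$, let $g$ be the product of the primes dividing $r_1/Q$ but not $u$. In any representation of $\kappa$, each such prime either fails to divide $d$ or divides $\nu$. Hence $\sigma_c'(\kappa')\ll N^\eps/g$. Moreover, if $\sigma'_c(\kappa')\ne0$, then $ch=gg_1g_2$, where $g_1\mid(2u)^\infty$, $u\mid8g_1$, and $g_2$ is square-full. There are $O(N^\eps)$ choices for $g_1$, so
$$
\sum_c\sigma_c'(\kappa')\ll N^\eps\sum_g\frac1g\Big(\frac{Ch}{gu}\Big)^{1/2}\ll N^\eps\Big(\frac{Ch}u\Big)^{1/2}.
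$$
Finally, restrict to $u\sim U$. As $u$ and $v$ share no odd prime, each primitive character induces $\kappa'\theta_2$ for $O(N^\eps)$ pairs $(\kappa',\theta_2)$. By \eqref{mean}, the contribution to \eqref{weighted} is
$$
\ll\frac{N^\eps}K\Big(\frac{Ch}U\Big)^{1/2}\big(U^2K^2T+(QUKT)^{1/2}\big).
$$
Since $U,h\ll C$ and $hQ=N$, this gives the second bound.
\end{proof}

\section{Kloosterman sums over primes}

Throughout this section, $0<\delta\le\frac1{128}$ is fixed, $\ell\le N^{1/8}$ is a positive integer, and $P\ge1$ satisfies $\ell P\le N^{9/8-\delta}$. No hypothesis is assumed.

\begin{prop}\label{primes}
Let $1\le C\le N$, $X=\ell P$, and $Z=1+CN/X$. For $c\sim C$, let $V_c$ be smooth and supported in $[\frac12,2]$, with $V_c^{(j)}\ll_j1$ uniformly in $c$. Then
$$
\sum_{c\sim C}\sum_n\Lambda(n)F_{cN}(\ell n)V_c(n/P)\ll XZ^{3/2}N^{-\delta/2+\eps}.
$$
\end{prop}

\begin{proof}
We shall repeatedly use $C\le ZX/N$ and $X\le N^{9/8-\delta}$. On any range $n\asymp P$, Mellin inversion allows us to replace $V_c(n/P)$ by $\xi_cn^{it}$, with $\xi_c\ll1$ and $|t|\le N^\eps$, at the cost of a factor $N^\eps$.

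Suppose first that $C>N^{3/16}$. Lemma \ref{IIa}, with $M=1$ and $Y=2X$, bounds the sum by
$$
N^\eps\big(C^{1/2}X+C^{3/2}X^{1/2}N^{5/16}\big)\ll XZ^{3/2}N^\eps\big(N^{-3\delta/2}+N^{-1/16}\big).
$$

From now on, $C\le N^{3/16}$. For $n\le N^{9/8}$, Heath-Brown's identity \cite{HB} reads
$$
\Lambda(n)=\sum_{j=1}^3(-1)^{j-1}\binom3j\sum_{\substack{m_1\cdots m_jn_1\cdots n_j=n\\m_1,\dots,m_j\le N^{3/8}}}\mu(m_1)\cdots\mu(m_j)\log n_1.
$$
We split the $m_i$ into dyadic intervals and the $n_i$ by a smooth dyadic partition of unity, and then separate $V_c$ as above. We regard $\ell$ as one more variable. In each of the $O(N^\eps)$ resulting sums, the variables have sizes $A_i\ge1$ with $\prod A_i\asymp X$. Call a variable \emph{long} if $A_i>N^{3/8}$. There are at most two long variables, and they carry flat weights.

\smallskip\noindent
\emph{Case 1: some subproduct $M$ of the $A_i$ lies in $[N^{1/8},N^{1/4}]$.} We group the variables accordingly and apply Lemma \ref{IIa} with $Y\asymp X/M\ll N^{1-\delta}$. The sum is
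$$
\ll N^\eps\big(X(C/M)^{1/2}+C^{3/2}(XM)^{1/2}N^{1/4}\big)\ll XN^\eps\big(Z^{1/2}N^{-\delta/2}+Z^{3/2}N^{-\delta}\big).
$$

\smallskip\noindent
\emph{Case 2: some subproduct $M$ lies in $[N^{1/4},N^{3/8}]$.} With $Y\asymp X/M$, we have $CY/N\ll ZX^2/(N^2M)\le Z$. By Lemma \ref{IIb}, the sum is
$$
\ll N^\eps\big(CXM^{-1/2}+C(XM)^{1/2}N^{1/4}Z^{1/4}\big)\ll XN^\eps\big(ZN^{-\delta}+Z^{5/4}N^{-\delta/2}\big).
$$

\smallskip\noindent
\emph{Case 3: no subproduct lies in $[N^{1/8},N^{3/8}]$.} Each variable that is not long then has size below $N^{1/8}$. So does the product $M$ of all these sizes, since otherwise a partial product would lie in $[N^{1/8},N^{1/4}]$. After adding variables of size $1$ if necessary, we have two flat variables of sizes $Y_1\ge Y_2$ with $MY_1Y_2\asymp X$. In particular, $MY_2\ll(MX)^{1/2}\le N^{5/8}$.

We apply Lemma \ref{smooth} for each $c\sim C$ and each $m\asymp M$ coprime to $r=cN$. The parameters $X,Z$ of that lemma are comparable to the present ones. As $r_1\ge N/(4C)$, its second term contributes
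$$
\ll N^\eps CM\cdot XZY_2(C/N)^{3/2}\ll XZN^{-13/32+\eps}.
$$
For the first term, we use Lemma \ref{moment} with $T\ll ZN^\eps$ and $K\ll N^{1/8}$. Put $y=ZK^{1/2}$. After multiplication by $(X/Z)^{1/2}$ and division by $XZ^{3/2}$, the three expressions in that lemma are, up to a factor $N^\eps$, at most
$$
\frac{X^{7/8}}NZ^{19/8}K^{11/8}\le N^{-1/64}y^3,\qquad\frac{C^{3/2}KX^{1/2}}N\ll N^{-1/32},\qquad\frac1y,
$$
respectively. Since $\min\{N^{-1/64}y^3,y^{-1}\}\le N^{-1/256}\le N^{-\delta/2}$, the proof is complete.
\end{proof}

\begin{prop}\label{key}
Suppose also that $(\ell,N)=1$. If $V$ is smooth and supported in $[\frac12,2]$, with $V^{(j)}\ll_j1$, then
$$
\sum_{p\nmid N}\frac{\log p}{\sqrt p}E_N(\ell^2,p^2)V\Big(\frac pP\Big)\ll\ell^{1/2}N^{-\delta/2+\eps}.
$$
\end{prop}

\begin{proof}
We may take $V$ real. By \eqref{Etriv}, the primes $p\mid\ell$ contribute $O(\ell^{3/2}N^{-1+\eps})$. For $p\nmid\ell N$, put $n=\ell p$, so that $S(\ell^2,p^2;r)=S(n^2,1;r)$ for every $r$.

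If $q$ is a power of a prime dividing $n$, then $S(an^2,1;q)=\mu(q)$ for every $a$. Also, $S(n'^2,1;r)=S(n',n';r)$ when $(n',r)=1$. Separating from the modulus the primes dividing $n$, twisted multiplicativity and \eqref{bessel} give
$$
E_N(\ell^2,p^2)=4\pi i^{-k}\operatorname{Re}\sum_{d\mid n}\frac{\mu(d)}d\sum_{\substack{r\equiv0\,(N)\\(r,n)=1}}\frac{F_r(n/d)}{\sqrt r}\,\mathcal U\Big(\frac{n/d}r\Big).
$$
The terms with $p\mid d$ are $O(p^{-1}\ell^{1/2}N^{-1+\eps})$, which is acceptable after summing over $p$. It remains to bound, for each $\ell'\mid\ell$, the sum
\begin{equation}\label{last}
\sum_{(c,\ell)=1}\sum_{p\nmid\ell}\frac{\log p}{\sqrt{cNp}}F_{cN}(\ell'p)\,\mathcal U\Big(\frac{\ell'p}{cN}\Big)V\Big(\frac pP\Big).
\end{equation}
Restrict to $c\sim C$, and put $X=\ell'P$ and $Z=1+CN/X$. By \eqref{bessel},
$$
\frac{\one_{(c,\ell)=1}}{\sqrt{cNx}}\,\mathcal U\Big(\frac{\ell'x}{cN}\Big)V\Big(\frac xP\Big)=\frac{\ell'^{1/2}}{XZ^{3/2}}V_c\Big(\frac xP\Big),
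$$
with $V_c$ as in Proposition \ref{primes}.

For $C>N$, this part of \eqref{last} is trivially $O(C^{-1/2+\eps}(X/N)^{3/2})$. These parts contribute $O(N^{-5/16+\eps})$ in total. For $C\le N$, we replace the sum over $p\nmid\ell$ by a sum weighted by $\Lambda$. The error is $O(\ell'^{1/2}X^{-1}Z^{-3/2}CP^{1/2}N^\eps)=O(\ell^{1/2}N^{-7/16+\eps})$, and Proposition \ref{primes} gives the result.
\end{proof}

\section{1-level density for $L(s,\Sym^2f)$: proofs of Theorems \ref{thm1} and \ref{thm2}}

Choose $0<\delta\le\frac1{128}$ so that $\widehat\phi(x)=0$ for $|x|\ge\frac9{16}-2\delta$, and let $a_n$ be as in \eqref{an}. We first show that
\begin{equation}\label{off}
\sum_na_nE_{N'}(\ell^2,n)\ll N^{-\delta/4}
\end{equation}
whenever $N'\mid N$, $N'\ge N^{1-\delta/4}$, $\ell\le N^{\delta/4}$, and $(\ell,N')=1$.

The terms of \eqref{an} with weight $(\log p)/p$ have $p\le N^{9/16}$. By \eqref{Etriv}, they contribute $O(\ell^{3/2}N^{9/16+\eps}/N')$. The other terms have $p\le N^{9/8-4\delta}$. In these we may relax $p\nmid N$ to $p\nmid N'$, at a cost of $O(\ell^{3/2}N^\eps/N')$. We then insert a smooth dyadic partition $p\asymp P$. For large $N$,
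$$
\ell P\le2N^{9/8-4\delta+\delta/4}\le(N')^{9/8-\delta}\qquad\text{and}\qquad\ell\le(N')^{1/8}.
$$
Proposition \ref{key}, at level $N'$, bounds each piece by $O(N^{\delta/8}(N')^{-\delta/2+\eps})$. This proves \eqref{off}.

\subsection{Proof of Theorem \ref{thm1}}

Let $N$ be prime. By \eqref{harm}, $\sum_f\omega_f=1+o(1)$. Since $\sum_n|a_n|\tau(n)\ll N^{9/16}$, the same formula and \eqref{off}, with $\ell=1$ and $N'=N$, give
$$
\sum_{f\in H_k^\star(N)}\omega_f\sum_na_n\lambda_f(n)\ll N^{-\delta/4}+N^{-7/16}.
$$
The theorem now follows from \eqref{explicit}.\qed

\subsection{Proof of Theorem \ref{thm2}}

Let $f$ be a newform of weight $k$ and level dividing $N$. Under GRH for $L(s,\Sym^2f)$, we have
$$
\sum_{p\le x,\ p\nmid N}\lambda_f(p^2)\log p\ll x^{1/2}\log^2(Nx)
$$
by \cite[Theorem 5.15]{IK}. Partial summation gives $\sum_na_n\lambda_f(n)\ll N^\eps$, so Proposition \ref{newforms} applies. We take $Y=N^{\delta/4}$. As $\sum_\ell|a_{\ell^2}|/\ell\ll1$, the estimate \eqref{off} yields
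$$
\sum_{f\in H_k^\star(N)}\sum_na_n\lambda_f(n)\ll\sum_{N'\mid N}N'+N^{1-\delta/8+\eps}\ll N\log\log N.
$$
Since $|H_k^\star(N)|\gg N/\log\log N$, averaging \eqref{explicit} proves the theorem, with the error term $O((\log\log N)^2/\log N)$.\qed

\section{Proof of Theorem \ref{thm3}}

Let $g$ be a real, even, smooth function with compact support in $(-\frac9{32},\frac9{32})$ and $\int g=1$. Put $\phi=\widehat g^{\,2}$. Then $\phi\ge0$ on $\mathbb R$, $\phi(0)=1$, $\widehat\phi(0)=\int g^2$, and $\widehat\phi$ is supported in $(-\frac9{16},\frac9{16})$. Under GRH every $\gamma$ is real, and so
$$
\operatorname{ord}_{s=\frac12}L(s,\Sym^2f)\le D(\Sym^2f;\phi).
$$
By Theorem \ref{thm2}, the upper limit of the average order of vanishing is at most $\int g^2-\frac12$. Letting $g$ approach the constant $\frac{16}9$ on its interval, we obtain the bound $\frac{16}9-\frac12=\frac{23}{18}$.

The sign of the functional equation is $+1$, so every central zero has order at least two. The proportion of $f$ with $L(\frac12,\Sym^2f)=0$ is therefore at most $\frac{23}{36}+o(1)$, which proves the second assertion.\qed

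\end{document}
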